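# Frobenius–Stickelberger and Kiepert formulae on the whole Jacobian of an arbitrary curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ônishi extended the Frobenius–Stickelberger formula to curves of genus two, with all arguments on the Abel image of the curve. We remove both restrictions. For every pointed compact Riemann surface of positive genus and any number of unrestricted arguments, we express the Frobenius–Stickelberger sigma product through explicit determinants in Kleinian ℘-functions, with exact constants. This includes a closed two-term addition formula for all curves, and leads to a Kiepert formula for all Jacobians. We also prove Ônishi's restricted formula for an arbitrary Weierstrass semigroup.

## 1. Introduction

For the Weierstrass sigma function, Frobenius and Stickelberger expressed

$$\frac{\sigma(u_1+\dots+u_n)\prod_{i<j}\sigma(u_i-u_j)}{\prod_i\sigma(u_i)^n}\tag{1}$$

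as a determinant in ℘ and its derivatives. Kiepert did the same for $\sigma(nu)/\sigma(u)^{n^2}$. Ônishi [O1, Theorems 2.3 and 3.3] found analogues in genus two for arguments lying on the curve. To my knowledge, the best results in this direction are the following.

* **Arguments on the curve.** Ônishi's formula was extended to hyperelliptic curves in [O2], to $C_{ab}$ curves (also called $(n,s)$ curves) by Nakayashiki and Yori [N1, NY], and to telescopic curves by Ayano and Nakayashiki [AN]. All of these have symmetric Weierstrass semigroups. Two-term formulae on higher hyperelliptic strata are in [EMO]. Fay's identities [F] hold on every curve, but are written with the prime form and points of the curve.
* **One unrestricted argument.** Hesketh [H] treats $C_{ab}$ curves with one argument in $\mathbb C^g$ and the others on the curve.
* **All arguments unrestricted.** Expressions for (1) in ℘-functions are known for $n=2$ on hyperelliptic curves (Baker, and the Pfaffian formula of [BEL]), and for $n=3$ in genus two [EEP]. For $n=2$, a few non-hyperelliptic families have been computed case by case; see [EEMOP] and the survey [B]. The group law for $C_{ab}$ curves is described in [BL]. On hyperelliptic Jacobians, $\sigma(nu)/\sigma(u)^{n^2}$ was studied by Kanayama [K] and Uchida [U].

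Theorems 1–3 below allow **any curve, any base point, any $n$, and all arguments unrestricted**. The main result is Theorem 2, whose case $n=2$ is already new. Theorem 4 removes the telescopic hypothesis from [AN] and contains Ônishi's theorem.

The formulae in Theorems 2 and 3 are in general quotients of determinants. I do not claim an expanded polynomial form.

## 2. Notation and results

### The curve and its sigma function

Let $X$ be a compact Riemann surface of genus $g\ge1$. Fix any point $\infty\in X$ and a local coordinate $z$ centred there. Let $1=w_1<\dots<w_g$ be the gaps at $\infty$, and $0=\nu_1<\nu_2<\cdots$ the non-gaps. Choose functions $\varphi_j$ holomorphic off $\infty$, and holomorphic differentials $\omega_a$, with

$$\varphi_j=z^{-\nu_j}(1+O(z)),\qquad \omega_a=z^{w_a-1}(1+O(z))\,dz .$$

Put $\Phi_N(p_1,\dots,p_N)=\det(\varphi_j(p_i))_{i,j\le N}$.

Let $\lambda_j=g-\nu_j+j-1$ be the number of gaps exceeding $\nu_j$. Then $\lambda$ is a partition with at most $g$ parts. Its conjugate is given by $\lambda'_j=w_{g+1-j}-g+j$ for $j\le g$. Write $\mathfrak h(\mu)$ for the product of the hook lengths of a partition $\mu$, and set

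$$\varepsilon=(-1)^{|\lambda|},\qquad \delta=(-1)^{g(g-1)/2},\qquad \gamma=\delta\varepsilon=(-1)^{w_1+\dots+w_g}.$$

Points are taken on the universal cover $\tilde X$, with a fixed lift of $\infty$. Divisors invariant under deck transformations are regarded as divisors on $X$. Let $\Lambda$ be the period lattice, and put $[p]=\int_\infty^p(\omega_1,\dots,\omega_g)$. Near $\infty$,

$$[p]=\sum_{k\ge1}U_k\,\frac{z^k}{k},\qquad U_k\in\mathbb C^g,\qquad U_1=e:=(1,0,\dots,0).$$

Let $\sigma(u)=\exp(\Gamma(u))\,\theta(Lu+c)$. Here $\theta$ is Riemann's theta function, $L$ is the change to normalized differentials, and $\Gamma$ is any polynomial of degree at most 2. The vector $c$ is chosen so that the zero set of $\sigma$ is $-W_{g-1}$, where $W_{g-1}=\{[p_1]+\dots+[p_{g-1}]\}+\Lambda$. By Lemma 3 below, we can scale $\sigma$ so that

$$\sigma(xe)=x^{|\lambda|}/\mathfrak h(\lambda)+O(x^{|\lambda|+1}).\tag{2}$$

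If $w_g=2g-1$, one may choose $\sigma$ with $\sigma(-u)=\varepsilon\sigma(u)$. We call this the *symmetric case*. The Kleinian sigma functions of $C_{ab}$ and telescopic curves are of this kind.

Define

$$F_n(u_1,\dots,u_n)=\frac{\sigma(u_1+\dots+u_n)}{\prod_i\sigma(u_i)}\prod_{i<j}\frac{\sigma(u_j-u_i)}{\sigma(u_j)\sigma(-u_i)} .$$

In the symmetric case this is exactly (1).

### Three classical facts

We use the following facts from [F, Chapters I–II].

**Quasi-periodicity.** For $\ell\in\Lambda$ we have $\sigma(u+\ell)=\sigma(u)\exp(\eta_\ell(u)+\kappa_\ell)$, where $\eta_\ell$ is a linear form depending additively on $\ell$. The *multiplier* of a function on $\tilde X$ is the factor it acquires under a deck transformation taking $[p]$ to $[p]+\ell$.

**Riemann's theorem.** If $\sigma(u)\neq0$, the zero divisor of $p\mapsto\sigma(u+[p])$ is the unique effective divisor $D_u=P_1+\dots+P_g$ with Abel image $-u$. It satisfies $h^0(D_u-\infty)=0$. We always choose lifts with $u=-\sum_b[P_b]$.

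**The prime form.** Let $E$ be the prime form and $\Gamma''$ the Hessian of $\Gamma$. Put

$$K(p,q)=\text{const}\cdot\frac{E(p,q)}{E(p,\infty)E(q,\infty)}\exp\bigl(-\Gamma''([p],[q])\bigr),$$

normalized by $z(q)K(p,q)\to1$ as $q\to\infty$. Then $K$ is antisymmetric, and $K(\cdot,q)$ has divisor $q-\infty$ and multiplier $\exp(-\eta_\ell([q]))$. With $z=z(p)$ and $y=z(q)$, it has an expansion

$$K(p,q)=\Bigl(\frac1y-\frac1z\Bigr)\exp\Bigl(-\sum_{k,m\ge1}\frac{c_{km}}{k}\,y^kz^m\Bigr).\tag{3}$$

The constants $c_{km}$ can be read off from the fundamental bidifferential $d_pd_q\log K$. For Kleinian sigma functions this is an explicit algebraic expression [N1, AN].

For $D_u=\sum P_a$ and $D_v=\sum Q_b$, define the *resultant*

$$\rho(u,v)=\prod_{a,b}K(P_a,Q_b).$$

It is independent of the permitted lifts, by (12) below. It vanishes exactly when $D_u$ and $D_v$ meet.

### The determinants

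Let $u^1,\dots,u^g$ be the coordinates on $\mathbb C^g$. Put $\partial_a=\partial/\partial u^a$, $\zeta_a=\partial_a\log\sigma$ and $\wp_{ab\cdots}=-\partial_a\partial_b\cdots\log\sigma$. Define

$$\zeta_a(u)-\zeta_a(u+[p])=\sum_{m\ge1}\wp_a^{[m]}(u)\,z^m,\qquad H_{km}=c_{km}+\sum_aU_k^a\,\wp_a^{[m]},\qquad H_{0m}=0 .$$

By Taylor's formula, $\wp_a^{[m]}$ is a linear combination of ℘-functions with constant coefficients. For example, $\wp_a^{[1]}=\wp_{a1}$ and $\wp_a^{[2]}=\frac12(\wp_{a11}+\sum_bU_2^b\wp_{ab})$.

Given $n\ge2$, let $\mathcal P(u)$ be the $g\times(n-1)g$ matrix $(\wp_a^{[m]}(u))_{a,m}$. Put

$$\Delta_n(u_1,\dots,u_n)=\det\begin{pmatrix}I_g&\mathcal P(u_1)\\ \vdots&\vdots\\ I_g&\mathcal P(u_n)\end{pmatrix},\qquad 
\mathcal W_n(u)=\det\begin{pmatrix}\partial_1\mathcal P(u)/1!\\ \vdots\\ \partial_1^{\,n-1}\mathcal P(u)/(n-1)!\end{pmatrix}.$$

Finally, write $b_m=H_{1m}(u)$ and $f_u=z^{-1}+\sum_{m\ge1}b_mz^m$, and put

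$$M_{km}=b_{k+m}+H_{k,m+1}(v)-H_{k+1,m}(v)+\sum_{l=1}^{m-1}b_lH_{k,m-l}(v)-\sum_{l=1}^{k-1}b_lH_{k-l,m}(v),$$

$$B(u,v)=\det(M_{km})_{0\le k\le g-1,\ 1\le m\le g},\qquad R(u)=\det\bigl(\operatorname{Res}_\infty f_u\varphi_j\omega_a\bigr)_{1\le j,a\le g}.$$

The entries of $R$ are affine-linear in the ℘-functions of $u$. The entries of $B$ are affine-linear in those of $u$ and, separately, in those of $v$.

### The theorems

**Theorem 1.** For all $u_1,\dots,u_n\in\mathbb C^g$ with $\sigma(u_i)\ne0$,

$$\Delta_n(u_1,\dots,u_n)=\gamma^{n-1}\,\frac{\sigma(u_1+\dots+u_n)}{\prod_i\sigma(u_i)}\prod_{i<j}\rho(u_i,u_j).$$

**Theorem 2.** Neither $R$ nor $\Delta_2$ vanishes identically. As meromorphic functions on $\mathbb C^g\times\mathbb C^g$,

$$\frac{\sigma(v+u)\sigma(v-u)}{\sigma(v)^2\sigma(u)\sigma(-u)}=\gamma\,\frac{B(u,v)}{R(u)}.\tag{4}$$

More generally, for every $n\ge2$,

$$F_n(u_1,\dots,u_n)=\gamma^{n-1}\Delta_n(u_1,\dots,u_n)\prod_{i<j}\frac{B(u_i,u_j)}{R(u_i)\,\Delta_2(u_i,u_j)} .\tag{5}$$

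**Theorem 3.** For $n\ge2$, as meromorphic functions on $\mathbb C^g$,

$$\frac{\sigma(nu)}{\sigma(u)^{n(n+1)/2}\,\bigl(\varepsilon\sigma(-u)\bigr)^{n(n-1)/2}}=\gamma^{n-1}\frac{\mathcal W_n(u)}{R(u)^{n(n-1)/2}} .$$

In the symmetric case the left side is $\sigma(nu)/\sigma(u)^{n^2}$.

On the strata of the theta divisor, $\sigma$ must be replaced by derivatives. Let $\lambda(k,l)$ be $\lambda$ with its first $k$ rows and first $l$ columns deleted. Put

$$N_{kl}=|\lambda(k,l)|,\qquad \mathfrak h_{kl}=\mathfrak h(\lambda(k,l)),\qquad \sigma_{(k,l)}=\frac{\mathfrak h_{kl}}{N_{kl}!}\,\partial_1^{N_{kl}}\sigma .$$

**Theorem 4.** Let $k_1,\dots,k_n\ge1$ satisfy $\lambda_{k_j}\ge k_i$ for $i<j$, and let $N=\sum k_i$. Let $\mathbf p_i$ be a variable $k_i$-tuple of points, and $u_i$ the sum of their Abel images. Then

$$\frac{\sigma_{(N,0)}(\sum u_i)}{\prod_i\sigma_{(k_i,0)}(u_i)}\prod_{i<j}\frac{\sigma_{(k_j,k_i)}(u_j-u_i)}{\sigma_{(k_j,0)}(u_j)\,\sigma_{(0,k_i)}(-u_i)}=\frac{\Phi_N(\mathbf p_1,\dots,\mathbf p_n)}{\prod_i\Phi_{k_i}(\mathbf p_i)} .$$

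The choice $k_1=\dots=k_n=1$ is always allowed, and then the right side is $\det(\varphi_j(p_i))$.

### Special cases

**Hyperelliptic curves.** Suppose $w_a=2a-1$, and take $\sigma$ symmetric. Then $f_u\varphi_j\omega_a=z^{2(a-j)-1}(1+O(z))\,dz$. So the matrix defining $R$ is unitriangular, and $R=1$. We obtain single determinants:

$$\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}=(-1)^gB(u,v),\qquad \frac{\sigma(nu)}{\sigma(u)^{n^2}}=(-1)^{g(n-1)}\mathcal W_n(u).$$

**Genus one.** With $z=[p]$ we have $\wp_1^{[m]}=\wp^{(m-1)}/m!$ and $B=-\Delta_2$. Formula (5) and Theorem 3 are then the classical formulae.

**Ônishi's theorem.** For $y^2=x^5+\cdots$ we have $\lambda=(2,1)$. Take $z=\int_\infty^p x\,dx/2y$ and $(\varphi_j)=(1,x,x^2,-y,x^3,-xy,\dots)$. Our $\sigma$ is minus that of [O1], and our $\partial_1$ is his $\partial/\partial u_2$. For $n\ge2$ points, Theorem 4 reads in his notation

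$$\frac{\sigma(\sum_i u^{(i)})\prod_{i<j}\sigma(u^{(i)}-u^{(j)})}{\prod_i\sigma_2(u^{(i)})^n}=(-1)^{n(n+1)/2}\det\bigl((1,x,x^2,y,x^3,\dots)(u^{(i)})\bigr).$$

This is [O1, Theorem 2.3]. The sign is printed there as $-1$ in all cases, which needs correcting when the number of points is $0$ or $3$ modulo $4$.

## 3. Preparatory identities

The identities of this section are essentially known. Lemmas 1 and 4 are forms of identities of Fay [F]. Lemma 2 is in [N1] for $C_{ab}$ curves. Lemma 3 is Sato's expansion, as used in [NY, N2]. We prove them because we need exact constants for arbitrary $(X,\infty)$.

Write $V(p_1,\dots,p_N)=\prod_{i<j}K(p_i,p_j)$. Define $r_k$ by expanding in $y=z(q)$:

$$\log\bigl(yK(p,q)\bigr)=-\sum_{k\ge1}r_k(p)\,y^k/k .$$

Then $r_k$ is holomorphic away from the lifts of $\infty$ and has additive periods $\eta_\ell(U_k)$. By (3), $r_k=z^{-k}+\sum_m c_{km}z^m$. Hence

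$$\chi_m:=-dr_m/m=(z^{-m-1}+O(1))\,dz$$

is a differential on $X$ whose only pole is $\infty$.

For $\sigma(u)\ne0$, put $h_0=1$ and

$$h_k(u;p)=r_k(p)+\sum_aU_k^a\bigl(\zeta_a(u)-\zeta_a(u+[p])\bigr)=z^{-k}+\sum_{m\ge1}H_{km}(u)z^m .$$

The periods cancel, so $h_k(u;\cdot)\in H^0(D_u+k\infty)$. In particular, $f_u$ is the expansion of the function $h_1(u;\cdot)$.

**Lemma 1.** For $\sigma(u)\ne0$ and $N\ge1$,

$$\frac{\sigma(u+\sum_i[p_i])\,\sigma(u)^{N-1}}{\prod_i\sigma(u+[p_i])}\,V(p_1,\dots,p_N)=\det\bigl(h_{j-1}(u;p_i)\bigr)_{i,j\le N}.\tag{6}$$

*Proof.* The case $N=1$ is trivial. Fix generic $p_1,\dots,p_{N-1}$. As functions of $p_N$, both sides are single-valued and lie in $H^0(D_u+(N-1)\infty-p_1-\dots-p_{N-1})$. This space is one-dimensional, because $h^0(D_u+(N-1)\infty)=N$. The coefficients of $z(p_N)^{1-N}$ are the two sides of (6) for $N-1$. These are nonzero, and equal by induction. ∎

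Put

$$(\varphi_1^*,\varphi_2^*,\dots)=(\omega_g,\dots,\omega_1,\chi_1,\chi_2,\dots)/\omega_g,\qquad \Phi_N^*=\det(\varphi_j^*(p_i))_{i,j\le N}.$$

Then $\varphi_j^*=z^{-\nu_j^*}(1+O(z))$, where $\lambda_j'=\lambda_1'-\nu_j^*+j-1$. Let $\mathcal K=\operatorname{div}\omega_g$.

**Lemma 2.** There are nonzero constants $C,C^*$ and functions $s,s^*$ on $\tilde X$ such that, for all $N\ge g$,

$$\sigma\Bigl(\sum_{i=1}^N[p_i]\Bigr)V=C\,\Phi_N\prod_is(p_i),\qquad \sigma\Bigl(-\sum_{i=1}^N[p_i]\Bigr)V=C^*\,\Phi^*_N\prod_is^*(p_i).\tag{7}$$

These functions have the following properties.

| | divisor | leading term | multiplier |
|---|---|---|---|
| $s$ | $g\infty$ | $z^g$ | $\exp(\eta_\ell([p])+\kappa_\ell)$ |
| $s^*$ | $\mathcal K-(g-2)\infty$ | $z^{\lambda_1'}$ | $\exp(\eta_\ell([p])+\kappa_{-\ell})$ |

*Proof.* Let $G_N=\sigma(\sum[p_i])V/\Phi_N$, a symmetric function. For $N>g$, fix a generic $D=p_1+\dots+p_{N-1}$ and put $u=\sum_{i<N}[p_i]$. Then $\sigma(\pm u)\ne0$.

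As a function of $p_N$, the determinant $\Phi_N$ has divisor $D+D'-(N+g-1)\infty$, with $D'$ effective of degree $g$. By Abel's theorem $D'$ has Abel image $-u$, so $D'=D_u$. It follows that $G_N/G_{N-1}$ has the divisor, leading term and multiplier listed for $s$.

These three data determine a function uniquely. So $G_N/G_{N-1}=s(p_N)$, with $s$ independent of $N$ and $D$. Thus $G_N/\prod s(p_i)$ is symmetric and independent of $p_N$. It is therefore a constant, and this constant is the same for all $N\ge g$.

For the second formula, Riemann–Roch gives $W_{g-1}=[\mathcal K]-W_{g-1}$. So $p\mapsto\sigma(-u-[p])$ has zero divisor $D_{u-[\mathcal K]}$. In the variable $p_N$, the determinant $\Phi_N^*$ has divisor $D+D''-(N-g+1)\infty-\mathcal K$, with $D''$ effective of degree $g$. Abel's theorem gives $D''=D_{u-[\mathcal K]}$. The rest of the argument is unchanged. ∎

Let $S_\mu(t)$ be the Schur function in the variables $t_k=\frac1k\sum_iz_i^k$, where $t_k$ has weight $k$. Recall from [M, Chapter I] that $S_\mu(x,0,0,\dots)=x^{|\mu|}/\mathfrak h(\mu)$ and $S_\mu(-t)=(-1)^{|\mu|}S_{\mu'}(t)$.

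**Lemma 3.** As formal series,

$$\sigma\Bigl(\sum_kt_kU_k\Bigr)=C\exp(\psi(t))\sum_{\mu\supseteq\lambda}\xi_\mu S_\mu(t),\qquad \psi(0)=0,\quad\xi_\lambda=1.\tag{8}$$

The normalization (2) is possible, and under it $C=1$ and $C^*=\varepsilon$.

*Proof.* Let $z_i=z(p_i)$. By (3),

$$\prod_i\frac{s(p_i)}{z_i^g}\prod_{i<j}\frac{z_j^{-1}-z_i^{-1}}{K(p_i,p_j)}=\exp(\psi(t)),$$

where $\psi$ has no constant term and is independent of $N$. To see this, take logarithms and use $\sum_{i<j}=\frac12\sum_{i,j}-\frac12\sum_{i=j}$.

Write $z^{g-1}\varphi_j=\sum_ma_{j,m}z^m$. This series begins with $z^{\lambda_j-j}$. For every $N\ge1$, the Cauchy–Binet formula gives

$$\frac{\Phi_N\prod_i s(p_i)}{V\exp(\psi(t))}=\frac{\det\bigl(z_i^{g+N-1}\varphi_j(p_i)\bigr)}{\prod_{i<j}(z_i-z_j)}=\sum_{\mu:\ \mu_{N+1}=0}\det(a_{j,\mu_i-i})_{i,j\le N}\,S_\mu(t).\tag{9}$$

If $\mu_i<\lambda_i$ for some $i\le N$, the minor has a zero block in rows $\ge i$ and columns $\le i$, so it vanishes. For $\mu=\lambda$ it is unitriangular. If $N>g$ and $\mu_N=0$, its last row is $(0,\dots,0,1)$. So it has a stable value $\xi_\mu$ for large $N$.

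Combining (7) and (9) for large $N$ proves (8) in each weight. Setting $t=(x,0,\dots)$ shows that (2) is equivalent to $C=1$.

The same argument expands $\sigma(-\sum t_kU_k)$, with $C^*$ and $\lambda'$ in place of $C$ and $\lambda$. Comparing terms of lowest weight gives $C^*S_{\lambda'}(t)=CS_\lambda(-t)$. Hence $C^*=\varepsilon C$. ∎

From now on $C=1$ and $C^*=\varepsilon$.

**Lemma 4.** Let $\sigma(u)\neq0$ and $D_u=\sum P_b$. Put $K'(p)=d_qK(p,q)|_{q=p}$. Then

$$\sigma(u+[p])=\sigma(u)\,s(p)\prod_bK(P_b,p),\tag{10}$$

$$s\,s^*K'=-\omega_g .\tag{11}$$

*Proof.* Both sides of (10) have divisor $D_u$, multiplier $\exp(\eta_\ell(u+[p])+\kappa_\ell)$, and value $\sigma(u)$ at $\infty$.

The differential $K'$ has divisor $-2\infty$, leading term $-z^{-2}dz$, and multiplier $\exp(-\eta_\ell(2[p]+\ell))$. Translating $\sigma$ by $\ell$ and then by $-\ell$ gives $\exp(\kappa_\ell+\kappa_{-\ell}-\eta_\ell(\ell))=1$. So $ss^*K'$ is single-valued. It has divisor $\mathcal K$ and leading coefficient $-1$, which proves (11). ∎

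By (10), if $D_v=\sum Q_b$, then

$$\rho(u,v)=\prod_b\frac{\sigma(u+[Q_b])}{\sigma(u)\,s(Q_b)} .\tag{12}$$

So $\rho(u,v)$ does not depend on the lifts of the points of $D_u$. By the antisymmetry of $K$, the same holds for $D_v$.

## 4. Proof of Theorem 1

By continuity we may take the $u_i$ generic. For generic $u$, the points $P_b$ of $D_u$ are distinct and serve as local coordinates on $\mathbb C^g$, with $du^a=-\sum_b\omega_a(P_b)$.

By (10),

$$\log\frac{\sigma(u+[p])}{\sigma(u)}=\log\frac{s(p)}{z^g}-\sum_{m\ge1}\frac{z^m}{m}\sum_br_m(P_b).$$

Take the coefficient of $z^m$ and differentiate with respect to $P_b$. This gives

$$\chi_m(P_b)=\sum_a\omega_a(P_b)\,\wp_a^{[m]}(u).\tag{13}$$

(This form of Jacobi inversion is also the mechanism used in [H].)

Let $\mathbf P_i$ be the $g$-tuple of points of $D_{u_i}$. Evaluate $\omega_1,\dots,\omega_g,\chi_1,\dots,\chi_{(n-1)g}$ at all $ng$ points. By (13), the resulting matrix is the product of two matrices: the block diagonal matrix with blocks $(\omega_a(P))_{P\in\mathbf P_i,\,a\le g}$, and the matrix defining $\Delta_n$. Reversing the order of $\omega_1,\dots,\omega_g$ contributes a sign $\delta$ to each evaluation determinant. Hence

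$$\Delta_n=\delta^{n-1}\frac{\Phi^*_{ng}(\mathbf P_1,\dots,\mathbf P_n)}{\prod_i\Phi_g^*(\mathbf P_i)} .$$

Apply the second formula of (7) to all $n+1$ determinants. The factors $s^*$ cancel, and the constants contribute $\varepsilon^{n-1}$. Finally,

$$\frac{V(\mathbf P_1,\dots,\mathbf P_n)}{\prod_iV(\mathbf P_i)}=\prod_{i<j}\rho(u_i,u_j).$$

Since $\delta\varepsilon=\gamma$, the theorem follows. ∎

**Remark.** Curve points may be mixed with the unrestricted arguments. Enlarge $\mathcal P$ by $N$ columns, and append to the matrix of $\Delta_n$ the rows $(\omega_1,\dots,\omega_g,\chi_1,\dots)(p_j)/\omega_g(p_j)$ for $j\le N$. The same proof, with (10), evaluates the determinant as

$$\gamma^{n-1}\frac{\sigma(\sum u_i-\sum[p_j])\,V(p_1,\dots,p_N)}{\prod_i\sigma(u_i)\prod_js^*(p_j)}\prod_{i<j}\rho(u_i,u_j)\prod_{i,j}\frac{\sigma(u_i+[p_j])}{\sigma(u_i)s(p_j)} .$$

For $n=1$ and a $C_{ab}$ curve, this is Hesketh's identity [H, Theorem 4.1], up to conventions.

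## 5. Proof of Theorem 2

The task is to pass from $\rho(u,v)$ to $\sigma(v-u)$. In genus one they have the same zeros, but in higher genus they do not. The idea, suggested by the base-point-free pencil trick, is to multiply the functions $h_k(v;\cdot)$ by the single function $f_u$.

Take $(u,v)$ generic, so that $D_u$ consists of distinct points $\mathbf P=(P_1,\dots,P_g)$ and is disjoint from $D_v$. Let $\tau_b$ be a local coordinate near $P_b$, and put

$$J_{ab}=\frac{\partial\,\tau_b(P_b)}{\partial u^a},\qquad\text{so that}\qquad (J^{-1})_{ba}=-\frac{\omega_a}{d\tau_b}(P_b).$$

By the *residue* of a function at $P_b$ we mean the coefficient of $(\tau_b-\tau_b(P_b))^{-1}$. Locally, $\sigma(u+[p])$ is a unit times $\tau_b(p)-\tau_b(P_b)$. Hence $-\zeta_a(u+[p])$ has residue $J_{ab}$ at $P_b$. In particular, $f_u$ has residue $J_{1b}$.

**Step 1: the determinant $R$.** The residue theorem gives

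$$\operatorname{Res}_\infty f_u\varphi_j\omega_a=\sum_b\varphi_j(P_b)\,J_{1b}\,(J^{-1})_{ba}.$$

Therefore

$$R(u)=\Phi_g(\mathbf P)\,\frac{\prod_bJ_{1b}}{\det J}.\tag{14}$$

By Cramer's rule, $J_{1b}$ is a nonzero multiple of $\det(\omega_a(P_c))_{a\ge2,\,c\ne b}$. This determinant and $\Phi_g(\mathbf P)$ are nonzero at generic points, by linear independence. So $R\not\equiv0$. Also $\Delta_2\not\equiv0$, by Theorem 1.

**Step 2: a basis.** Let $\mathcal L=H^0(D_u+D_v-\infty)$. Taking residues at $P_1,\dots,P_g$ embeds $\mathcal L$ in $\mathbb C^g$, because the kernel is $H^0(D_v-\infty)=0$. The functions

$$\alpha_a(p)=\zeta_a(u)-\zeta_a(u+[p])-\zeta_a(v)+\zeta_a(v+[p])=\sum_{m\ge1}\bigl(\wp_a^{[m]}(u)-\wp_a^{[m]}(v)\bigr)z^m$$

are single-valued and lie in $\mathcal L$. Their residue matrix is $J$, so they form a basis. The determinant of their coefficients of $z,\dots,z^g$ is $\Delta_2(v,u)$.

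**Step 3: the determinant $B$.** For $0\le k\le g-1$, put

$$\beta_k=f_u\,h_k(v;\cdot)-h_{k+1}(v;\cdot)-\sum_{l=1}^kb_l\,h_{k-l}(v;\cdot)-H_{k1}(v).$$

The part of $f_uh_k(v;\cdot)$ of degree $\le0$ in $z$ is

$$z^{-k-1}+\sum_{l=1}^{k}b_lz^{l-k}+H_{k1}(v).$$

The subtracted terms remove exactly this part. Multiplying out the rest gives $\beta_k=\sum_{m\ge1}M_{km}z^m$. Thus $\beta_k\in\mathcal L$.

Only the first term of $\beta_k$ can have a pole at $P_b$, and its residue there is $J_{1b}\,h_k(v;P_b)$. Write $\beta_k=\sum_aT_{ka}\alpha_a$. Comparing residues gives $TJ=(J_{1b}h_k(v;P_b))_{k,b}$. Comparing Taylor coefficients gives $B(u,v)=\det T\cdot\Delta_2(v,u)$. Hence

$$B(u,v)=\Delta_2(v,u)\,\det\bigl(h_k(v;P_b)\bigr)\,\frac{\prod_bJ_{1b}}{\det J}.\tag{15}$$

**Step 4: division.** We have $\sum[P_b]=-u$. So (6) and (7) give

$$\det\bigl(h_k(v;P_b)\bigr)=\frac{\sigma(v-u)\,\sigma(v)^{g-1}V(\mathbf P)}{\prod_b\sigma(v+[P_b])},\qquad \Phi_g(\mathbf P)=\frac{\sigma(-u)V(\mathbf P)}{\prod_bs(P_b)} .$$

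Divide (15) by (14), and use (12) with $u$ and $v$ interchanged:

$$\frac{B(u,v)}{R(u)}=\frac{\Delta_2(v,u)}{\rho(v,u)}\cdot\frac{\sigma(v-u)}{\sigma(v)\sigma(-u)} .$$

By Theorem 1, the first factor on the right is $\gamma\,\sigma(u+v)/(\sigma(u)\sigma(v))$. This proves (4).

That factor is symmetric in $u$ and $v$, so we also have

$$\frac{\sigma(v-u)}{\sigma(v)\sigma(-u)}=\rho(u,v)\,\frac{B(u,v)}{R(u)\Delta_2(u,v)} .$$

Substitute this into the definition of $F_n$ for each pair $(u_i,u_j)$ with $i<j$. Theorem 1 then gives (5). ∎

## 6. Proof of Theorem 3

Take $u$ generic and keep the notation of §5. Put $u_i=u+x_ie$ with distinct $x_i\to0$.

Replace the $i$-th block row of $\Delta_n$ by the divided difference at $x_1,\dots,x_i$. For $i\ge2$ this tends to $\bigl(0\ \ \partial_1^{i-1}\mathcal P(u)/(i-1)!\bigr)$. Therefore

$$\Delta_n(u_1,\dots,u_n)=\bigl(\mathcal W_n(u)+o(1)\bigr)\prod_{i<j}(x_j-x_i)^g .$$

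In $\rho(u_i,u_j)$, the $g$ factors with $a=b$ vanish at $x_i=x_j$. Hence $\rho(u_i,u_j)=(x_j-x_i)^g(\tilde R+o(1))$, where, by (11),

$$\tilde R=\prod_{a\ne b}K(P_a,P_b)\prod_bJ_{1b}\frac{K'}{d\tau_b}(P_b)=\delta\,V(\mathbf P)^2\prod_b\frac{-J_{1b}\,(\omega_g/d\tau_b)(P_b)}{s(P_b)\,s^*(P_b)} .$$

On the other hand,

$$\det J^{-1}=\delta\,\Phi_g^*(\mathbf P)\prod_b\Bigl(-\frac{\omega_g}{d\tau_b}(P_b)\Bigr),$$

and (7) gives

$$\Phi_g(\mathbf P)\,\Phi_g^*(\mathbf P)=\frac{\varepsilon\,\sigma(u)\sigma(-u)\,V(\mathbf P)^2}{\prod_bs(P_b)s^*(P_b)} .$$

Substituting these two formulae into (14) gives $R(u)=\varepsilon\sigma(u)\sigma(-u)\tilde R$. So the limit of Theorem 1 is

$$\mathcal W_n(u)=\gamma^{n-1}\frac{\sigma(nu)}{\sigma(u)^n}\left(\frac{R(u)}{\varepsilon\sigma(u)\sigma(-u)}\right)^{n(n-1)/2},$$

which is the assertion. ∎

## 7. Proof of Theorem 4

Put $v_{kl}=\sum_{a\le k}[p_a]-\sum_{b\le l}[q_b]$ and $A_{kl}=\sigma_{(k,l)}(v_{kl})$. By (2), $A_{00}=1$. Steps 1 and 2 follow the Schur function method of [NY].

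**Step 1: order of vanishing.** We show that

$$\sigma(v_{kl}+xe)=A_{kl}\,x^{N_{kl}}/\mathfrak h_{kl}+O(x^{N_{kl}+1}).\tag{16}$$

By analytic continuation, it suffices to take all points near $\infty$. In (8), put $t=(x,0,\dots)+t'$, where $mt'_m=\sum_a z(p_a)^m-\sum_b z(q_b)^m$. Then

$$S_\mu(t)=\sum_{\pi\subseteq\mu}S_{\mu/\pi}(x,0,\dots)\,S_\pi(t').$$

The first factor is a constant multiple of $x^{|\mu/\pi|}$. The second is a hook Schur function, which vanishes unless $\pi_{k+1}\le l$ [BR]. If $\pi_{k+1}\le l$ and $\mu\supseteq\lambda$, then $\mu/\pi$ contains every box $(i,j)$ of $\lambda$ with $i>k$ and $j>l$. So $|\mu/\pi|\ge N_{kl}$, which proves (16).

**Step 2: the case $l=0$.** Here $|\mu/\pi|=N_{k0}$ forces $\mu_i=\lambda_i$ for $i>k$, and $\pi=(\mu_1,\dots,\mu_k)$. For such terms, $S_{\mu/\pi}(x,0,\dots)=x^{N_{k0}}/\mathfrak h_{k0}$. The matrix defining $\xi_\mu$ is then block triangular with a unitriangular lower block, so $\xi_\mu=\det(a_{j,\pi_i-i})_{i,j\le k}$. Summing over $\pi$ and using (9) with $N=k$ gives

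$$A_{k0}=\frac{\Phi_k(p_1,\dots,p_k)\prod_as(p_a)}{V(p_1,\dots,p_k)}\qquad(k\ge1).\tag{17}$$

In particular $A_{k0}\not\equiv0$. The same computation for $\sigma(-u)$ and $\lambda'$ gives $A_{0l}\not\equiv0$.

**Step 3: factorization.** Apply (6) with $N=2$ and with $u-[q]$ in place of $u$. Writing $u'=u+[p]-[q]$, we obtain

$$K(p,q)\,\sigma(u+[p])\,\sigma(u-[q])=\bigl(r_1(q)-r_1(p)\bigr)\sigma(u)\sigma(u')+\sigma(u)\,\partial_1\sigma(u')-\sigma(u')\,\partial_1\sigma(u).\tag{18}$$

By continuity this holds for all $u$.

Let $k,l\ge1$ with $\lambda_k\ge l$, and let $d$ be the hook length of the box $(k,l)$ of $\lambda$. Deleting initial rows and columns does not change the hook lengths of the remaining boxes. Hence

$$N_{k-1,l-1}-N_{kl}=d,\qquad N_{k-1,l-1}+N_{kl}-1=N_{k,l-1}+N_{k-1,l},$$

$$\mathfrak h_{k-1,l-1}\,\mathfrak h_{kl}=d\,\mathfrak h_{k,l-1}\,\mathfrak h_{k-1,l}.$$

In (18), take $u=v_{k-1,l-1}+xe$, $p=p_k$ and $q=q_l$. Compare the coefficients of $x^{N_{k,l-1}+N_{k-1,l}}$ using (16). The first term on the right does not contribute, and we get

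$$K(p_k,q_l)\,A_{k,l-1}A_{k-1,l}=-A_{k-1,l-1}A_{kl}.$$

The whole $k\times l$ rectangle lies in $\lambda$. Induction over its boxes, starting from Step 2, gives

$$A_{kl}=A_{k0}\,A_{0l}\prod_{a\le k,\ b\le l}K(q_b,p_a)\qquad(\lambda_k\ge l).\tag{19}$$

This is an analogue for sigma functions of the Berele–Regev factorization [BR].

**Step 4: conclusion.** Let $\Pi$ be the product of $K(p,p')$ over all $p\in\mathbf p_i$, $p'\in\mathbf p_j$ and $i<j$. By (17),

$$\frac{\sigma_{(N,0)}(\sum u_i)}{\prod_i\sigma_{(k_i,0)}(u_i)}=\frac{\Phi_N(\mathbf p_1,\dots,\mathbf p_n)}{\Pi\cdot\prod_i\Phi_{k_i}(\mathbf p_i)} .$$

By (19), the product over $i<j$ in Theorem 4 equals $\Pi$. Multiplying the two proves the theorem. ∎
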